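# Ancilla-Free Quantum Tomography of Suspended Carbon Nanotubes at Arbitrary Anharmonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quantum state of the flexural mode of a suspended carbon nanotube (CNT) can be reconstructed with one force pulse per shot and a noisy linear displacement detector. No qubit, parity gate or resolved phonon ladder is needed. Within the damped Kerr model, we prove that the mean ring-down after the pulse determines the density matrix for every nonzero Kerr coefficient $K$, at any temperature, damping rate and dephasing rate. After a strong pulse, the ring-down traces out the Wigner characteristic function, with an explicit error bound. At fixed accuracy, the Wigner function of a state with at most $m$ phonons then follows from $O(m^2)$ shots. A harmonic mode with the same actuator and detector needs exponentially many. In the weak-Kerr limit without pure dephasing, we also find the best homodyne efficiency attainable by any force waveform that drives the mode to at most $B^2$ coherent phonons. It exceeds $1/2$ exactly when $|K|B^2>\gamma(\bar n+1)$, where $\gamma$ is the damping rate and $\bar n$ is the bath occupation.

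## I. Introduction

Quantum control of mechanical motion has relied heavily on coupling the resonator to a superconducting qubit [1,2]. Suspended CNTs suggest a simpler route, because their large zero-point motion makes them appreciably anharmonic. Chang, Pietrzak and Staii [3] proposed to control a CNT and displace it in phase space with a single atomic force microscope (AFM) tip. Their Wigner tomography still requires a Cooper-pair box or a cavity to measure parity, while direct displacement detection serves for spectroscopy and calibration. Their operating regime also requires $|K|$ to be much larger than the linewidth.

That regime is hard to reach. A double quantum dot has given a CNT a Kerr coefficient of several MHz, but single-phonon transitions were not resolved [4]. Recent measurements of the intrinsic nonlinearity reach the single-phonon regime only by extrapolation to shorter tubes [5].

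Several tomographic methods avoid an ancilla. Shalibo *et al.* use level-selective tunneling [6]. Wang *et al.* fit the number-resolved emission spectrum of a displaced Kerr resonator with $|K|/\gamma\approx17$ [7]. Weiss and Romero-Isart train a neural network on the mean and variance of position in a quartic potential, and test it numerically [8]. Warszawski *et al.* show that a parametric drive turns a weak position measurement into an efficient homodyne measurement [9], and a related preamplification has been demonstrated [10]. These methods need resolved levels or an additional pump, or they come without a reconstruction guarantee.

In this paper we keep only the actuator and the displacement detector of Ref. [3]. The tip kicks the CNT, and the detector records the ring-down. Since the frequency depends on the amplitude, the nanotube itself converts its initial state into a large signal.

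Our contribution has two parts. First, we prove that this mean signal is tomographically complete for every $K\neq0$, and we give an explicit estimator with bounds on its bias and variance. Second, we determine the best quadrature measurement allowed by force control at weak anharmonicity, by proving a bound that covers all waveforms. To our knowledge neither result has appeared before.

Several ingredients are known. The damped Kerr oscillator is exactly solvable [11]. Classical particle beams are characterized through the decay of their centroid after a kick [12]. Quadrupolar spins are reconstructed from induction signals after global rotations [13], and characteristic functions have been measured directly with an ancilla [14]. The waveform that attains our bound combines the mechanism of Ref. [9] with the parametric gain of a driven Kerr mode [15].

Section II defines the model. Section III gives the exact ring-down, and Section IV develops Wigner tomography. Section V treats the optimal efficiency, Section VI gives device estimates, and Section VII concludes. Proofs are in the Supplemental Material (Secs. S1–S5).

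## II. Kerr Model and Master Equation

*Physical system —* In the frame rotating at the mode frequency $\omega_0$, and in the rotating-wave approximation,

$$H/\hbar=\tfrac K2\,a^{\dagger2}a^2+f(t)a^\dagger+f^*(t)a .\tag{1}$$

A resonant tip force of amplitude $F_0$ gives $|f|=F_0x_{\rm zpf}/2\hbar$. We write $n=a^\dagger a$ and $a=(X+iP)/\sqrt2$. The Hilbert space is not truncated.

*Environment and detector —* The density matrix obeys

$$\dot\rho=-\tfrac i\hbar[H,\rho]+\gamma_\downarrow\mathcal D[a]\rho+\gamma_\uparrow\mathcal D[a^\dagger]\rho+2\Gamma_\varphi\mathcal D[n]\rho ,\tag{2}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\Gamma_\varphi$ is the pure dephasing rate.

A weak position detector monitors both quadratures, with measurement operators $\sqrt{\Gamma_m}X/2$ and $\sqrt{\Gamma_m}P/2$ [16]. Its demodulated output is

$$dJ=\langle a\rangle_c\,dt+dZ,\qquad \mathbb E|dZ|^2=dt/\Gamma_m .\tag{3}$$

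Here $\langle a\rangle_c$ is the conditional mean and $dZ$ is complex white noise. The one-sided displacement imprecision is $2x_{\rm zpf}^2/\Gamma_m$. Including the detector backaction, the rates are

$$\gamma_\downarrow=\gamma(\bar n+1)+\tfrac{\Gamma_m}4,\qquad \gamma_\uparrow=\gamma\bar n+\tfrac{\Gamma_m}4,\qquad \Gamma_1\equiv\gamma_\downarrow+\gamma_\uparrow .\tag{4}$$

Any excess backaction of an inefficient detector is included in $\bar n$. We take $\gamma,\bar n,\Gamma_m>0$.

*Phase-space functions —* With $D(\xi)=e^{\xi a^\dagger-\xi^*a}$, define

$$\chi(\xi)={\rm Tr}[\rho D(\xi)],\qquad W_s(\alpha)=\frac1{\pi^2}\int d^2\xi\,\chi(\xi)\,e^{-s|\xi|^2+\alpha\xi^*-\alpha^*\xi}.\tag{5}$$

The Wigner function is $W=W_0$, and $W_{1/2}$ is the Husimi function. The parameter $s$ is the noise variance added to each quadrature. It corresponds to a homodyne efficiency $\eta=1/(1+2s)$ [17].

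We measure the size of the unknown state by $\nu=\langle(n+1)^4\rangle^{1/8}$, assumed finite. A state with at most $m$ phonons has $\nu^2\le m+1$.

## III. Exact Ring-Down and Population Readout

*Protocol —* In each shot we prepare $\rho$, apply a kick $D(\beta)$ with $\beta=Be^{i\phi}$, and record the free ring-down. The kick is instantaneous for now; finite pulses are treated in Section IV. The mean record is $S(\beta,t)\,dt=\mathbb E\,dJ$.

The device parameters enter through two functions,

$$w(t)=\frac{2iK}{\gamma+iK+\lambda\coth(\lambda t/2)},\qquad c(t)=\exp\Big[-\big(\tfrac\gamma2+\Gamma_\varphi\big)t-2\gamma_\uparrow\!\int_0^t\! w\,dt'\Big],\tag{6}$$

where $\lambda^2=(\gamma+iK)^2+4iK\gamma_\uparrow$. We also set $z=1-w$ and $\sigma=1/w-1/2$.

**Result 1 (completeness).** *Let $K\ne0$. For all $t>0$ one has ${\rm Re}\,\sigma>0$ and*

$$S(\beta,t)=-\frac{c}{\pi w^2}\int d^2\xi\;\xi\,\chi(\xi)\,e^{-\sigma|\xi|^2+\xi\beta^*-\xi^*\beta}.\tag{7}$$

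*Fix any $B>0$ and any time interval of positive length. The values of $S$ on that interval, for all phases $\phi$, determine $\rho$ uniquely.*

The proof is in Sec. S1. For $K=0$, the signal is $c(\beta+\langle a\rangle)$ and contains only one moment of the state.

*Physical picture —* When decoherence is negligible, $z=e^{-iKt}$. At the half revival $t=\pi/|K|$ [18], the signal becomes

$$S=-\tfrac\pi4\,\partial_{\beta^*}\big[W(-\beta)\big].\tag{8}$$

In the resolved regime of Ref. [3], the nanotube therefore supplies its own parity operation. Its mean displacement is the gradient of the Wigner function.

*Two-level states —* If $\rho$ is supported on $\{|0\rangle,|1\rangle\}$, Eq. (7) reduces exactly to

$$\frac{S}{c\beta e^{-wB^2}}=1-w\beta\rho_{01}+\frac{1-wB^2}{\beta}\rho_{10}+w(wB^2-2)\rho_{11}.\tag{9}$$

Averaging this ratio over two opposite kicks isolates $P_1=\rho_{11}$, and taking their difference isolates the coherence. Thus the Rabi and Ramsey populations of Ref. [3] can be read without bias from the displacement signal.

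## IV. Wigner Tomography

Uniqueness alone does not guarantee a stable reconstruction. A strong kick provides one.

*Direct measurement of the characteristic function —* Write $z=e^{-\epsilon-i\vartheta}$, with $\epsilon(0)=\vartheta(0)=0$, and define

$$\xi(t)=-2i\beta\sin(\vartheta/2),\qquad r(t)=|\xi(t)|,\qquad N(t)=c\beta\,e^{-B^2(\epsilon+i\sin\vartheta)} .\tag{10}$$

These functions do not depend on the state. At short times, $\xi\simeq-iK\beta t$. Choose a cutoff $R\ge1$ and a kick with

$$B\ge\max\big\{\nu,\;2R,\;6(\Gamma_1+\Gamma_\varphi)R^3/|K|\big\}.\tag{11}$$

Let $W^{(R)}$ be the Wigner function with the integral in Eq. (5) restricted to $|\xi|\le R$.

**Result 2 (stable reconstruction).** *Under Eq. (11), $r(t)$ increases to $R$ at a time $t_R\le2R/(|K|B)$. For $t\le t_R$,*

$$\left|\frac{S(\beta,t)}{N(t)}-\chi\big(\xi(t)\big)\right|\le\frac{(2.1+1.1\,r)\,\nu^2}{B}.\tag{12}$$

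*If $\phi$ is drawn uniformly, the single-shot estimator*

$$\hat W(\alpha)=\frac2\pi\,{\rm Re}\int_0^{t_R}r\dot r\;e^{\alpha\xi^*-\alpha^*\xi}\,\frac{dJ(t)}{N(t)}\tag{13}$$

*satisfies, for every $\alpha$,*

$$|\mathbb E\hat W-W^{(R)}|\le\frac{\nu^2R^3}{B},\qquad \mathbb E\hat W^2\le3R^4+\frac{|K|R^3}{\Gamma_mB}.\tag{14}$$

*Number of shots —* Suppose $\rho$ has at most $m$ phonons and the target error is $\delta\le1$. Set $R^2=64m+4\ln(4/\delta)$. In addition to Eq. (11), take $B\ge3(m+1)R^3/\delta$ and $B\ge|K|/\Gamma_m$. Then the average over

$$M=\lceil 8R^4/\delta^2\rceil=O\big([m+\ln(4/\delta)]^2/\delta^2\big)\tag{15}$$

shots estimates $W(\alpha)$ with root-mean-square error at most $\delta$. The same records serve for every $\alpha$. Temperature, damping and detector noise determine the required kick, but they do not enter $M$. Both Result 2 and Eq. (15) are proved in Sec. S2.

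*Physical picture —* After the kick, the phonon number is approximately $B^2+\sqrt2BX_\phi$, where $X_\phi$ is the initial quadrature along the kick. This is the principle of homodyne detection. The Kerr term converts the phonon number into a frequency, so the mean ring-down is the Fourier transform of the distribution of $X_\phi$. A larger kick makes the signal both stronger and shorter. Decoherence then competes with the rate $|K|B$, which can be large even when $|K|$ is far below the linewidth.

*Finite pulses —* From here on we set $\Gamma_\varphi=0$. A force $f(t)$ drives the classical amplitude $b(t)=|b|e^{i\phi(t)}$ according to

$$\dot b=-(iK|b|^2+\gamma/2)\,b-if,\qquad b(0)=0 .\tag{16}$$

Raise $|b|$ monotonically to $B$ in a time $t_p$, using the chirped pulse

$$f=ie^{i\phi}\Big(\frac{d|b|}{dt}+\frac\gamma2|b|\Big),\qquad \dot\phi=-K|b|^2 .\tag{17}$$

To leading order, the Kerr distortion during this pulse is a shear that conserves the measured quadrature. Assume Eq. (11), $B\ge8\nu$ and $(|K|B^2+\Gamma_1)t_p\le1$. With $\beta=b(t_p)$ and $t$ counted from the end of the pulse, Sec. S3 shows that

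$$\frac SN=\chi\big(\xi\,e^{-\gamma t_p/2+i\phi(0)-i\phi(t_p)}\big)\,\exp\Big[-\frac{\Gamma_1}{2\gamma}(1-e^{-\gamma t_p})r^2\Big]+O\Big(\frac{(1+r)\nu^3}{B}\Big),\tag{18}$$

where the error term has an absolute constant. After a known rescaling, the error is still of order $1/B$, even when the shear is of order one.

## V. Optimal Efficiency at Weak Anharmonicity

We now ask how well *any* force waveform can measure the state. Call a waveform admissible if $|b(t)|\le B$ at all times. It may have any shape and duration, and it may depend on earlier shots, but it is fixed before the current shot begins.

We take $K\to0$ at fixed $\gamma$, $\bar n$, $\Gamma_m$ and $\Lambda\equiv|K|B^2$. Define

$$s_*=\frac{\Gamma_1}{g+\sqrt{g^2+2\Gamma_1\Gamma_m}},\qquad g=2\Lambda-\gamma .\tag{19}$$

**Result 3 (optimal efficiency).**

*(a) Fix $0<s<s_*$. For every admissible waveform, the distribution of the whole record is within $O(\sqrt{|K|})$, in total variation, of $\int d^2\alpha\,W_s(\alpha)\,\mathsf P(\cdot|\alpha)$. Here $\mathsf P(\cdot|\alpha)$ is a probability distribution that does not depend on $\rho$. The error bound is uniform over waveforms.*

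*(b) Fix $s>s_*$ and a quadrature. Some admissible waveform, followed by a linear filter, measures that quadrature with added Gaussian noise of variance at most $s$, up to an error $O(\sqrt{|K|})$ in total variation.*

*The error constants depend only on $s$, $\nu$ and the fixed parameters. In the limit, the supremum of the attainable homodyne efficiencies is $\eta_*=1/(1+2s_*)$.*

The proof is in Sec. S4.

*Threshold —* The distribution $W_s$ is nonnegative for every state when $s\ge1/2$. For $s<1/2$ it is negative at the origin for the state $|1\rangle$. Equations (4) and (19) give

$$\eta_*>\tfrac12\quad\Longleftrightarrow\quad|K|B^2>\gamma(\bar n+1).\tag{20}$$

In this limit, Eq. (20) is the exact condition for a force-controlled homodyne measurement to show Wigner negativity without noise deconvolution. The detector rate $\Gamma_m$ cancels from it.

*Harmonic mode —* For $K=0$, part (a) holds without error and for forces of any size. Consider deciding whether $W(0)=2/\pi$ or $W(0)=-2/\pi$, with success probability $2/3$, for states with at most $m\ge1$ phonons. Section S5 shows that this requires

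$$M\ge\tfrac13\,(1+\gamma/\Gamma_m)^m\tag{21}$$

shots. Comparison with Eq. (15) shows that anharmonicity reduces the cost from exponential to at most quadratic in $m$.

## VI. Estimated Device Parameters

*Geometry and material constants —* As in Ref. [3], take a tension-free tube with length $L=500$ nm, radius 1 nm, Young's modulus $E=1$ TPa and density $2200\ {\rm kg/m^3}$. We use a wall thickness of 0.34 nm to obtain the cross section $A$.

For the midpoint coordinate, the effective mass is $0.396$ times the tube mass. The cubic spring constant is $k_3\simeq11.9EA/L^3$, and $K=3k_3x_{\rm zpf}^4/\hbar$. These values give $\omega_0/2\pi\simeq215$ MHz, $x_{\rm zpf}\simeq6.5$ pm and $K/2\pi\simeq1.6$ kHz. At 10 mK, $\bar n\simeq0.56$.

*Kick and signal —* A kick with $B=50$ corresponds to a vibration amplitude of 0.65 nm, with $KB^2/\omega_0\simeq0.02$. A 35 ns pulse delivers it with a force of about 47 fN.

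Table I gives the time needed to reach $r=2$ and the contrast $|N|/B$ at that time. The entries follow from Eq. (S4) at small $\vartheta$ and $\epsilon$, for $\Gamma_m\ll\gamma$.

| $Q=\omega_0/\gamma$ | $K/\gamma$ | Time (μs) | Contrast |
|---|---|---|---|
| $10^4$ | 0.075 | 5.6 | 0.24 |
| $10^5$ | 0.75 | 4.0 | 0.90 |
| $10^6$ | 7.5 | 3.9 | 0.99 |

TABLE I. Estimated ring-down parameters for $B=50$. The first two rows lie outside the resolved regime.

The sufficient condition (11) is conservative: for $R=2$, only the last row meets it. For the other rows, one can fit the exact expressions (7) or (9).

*Detector noise —* An imprecision of $1\ {\rm pm}/\sqrt{\rm Hz}$ corresponds to $\Gamma_m\simeq84\ {\rm s}^{-1}$. At large $B$ and full contrast, the $P_1$ term of the signal has magnitude $P_1Br^2e^{-r^2/2}$. With a matched filter, detector noise then contributes a variance $4K/(3\sqrt\pi\,\Gamma_mB)\simeq1.8$ per shot to the estimate of $P_1$. About $10^3$ shots reduce this error to 0.05, even though $\Gamma_m/\gamma<10^{-2}$ at $Q=10^5$.

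*Range of validity —* Our results concern Eqs. (1)–(3). These require $|K|B^2\ll\omega_0$ and $\omega_0t_p\gg1$, and they omit nonlinear damping and other flexural modes. The ideal-beam estimate of the nonlinearity is optimistic compared with the measurement in Ref. [5], and a smaller $K$ must be offset by a larger $B$ or $Q$. Result 3 takes $K\to0$ at fixed $\Gamma_m$, so it is not a quantitative prediction for the devices in Table I. We do not address state preparation.

## VII. Conclusions

A force actuator and a linear displacement detector suffice for full quantum tomography of an anharmonic CNT. The mean ring-down after one kick determines the state for every nonzero $K$. A strong kick gives the characteristic function directly, with controlled errors and polynomial sampling cost. This removes the parity ancilla of Ref. [3], and it removes the need for resolved anharmonicity during readout.

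In the weak-Kerr limit, Eq. (19) gives the best quadrature measurement allowed by force control. Wigner negativity becomes directly visible once the nonlinear frequency shift $|K|B^2$ exceeds $\gamma(\bar n+1)$. The optimum at finite $K$ remains open.

---

# Supplemental Material

## S1. Exact Ring-Down and Completeness

*Adjoint master equation.* For $f=0$, the adjoint of Eq. (2) maps $F(n)a$ to $\tilde F(n)a$, where

$$\tilde F(n)=-(iKn+\Gamma_\varphi)F(n)+\gamma_\downarrow\big[nF(n-1)-(n+\tfrac12)F(n)\big]+\gamma_\uparrow\big[(n+2)F(n+1)-(n+\tfrac32)F(n)\big].$$

Insert $F=cz^n$ and compare the coefficients of $z^n$ and $nz^n$. This shows that $a$ evolves into $cz^na$, with $z(0)=c(0)=1$ and

$$\dot z=-iKz+(1-z)(\gamma_\downarrow-\gamma_\uparrow z),\qquad \dot c/c=-\tfrac\gamma2-\Gamma_\varphi-2\gamma_\uparrow(1-z).\tag{S1}$$

The first equation is equivalent to $\dot w=iK-(\gamma+iK)w-\gamma_\uparrow w^2$. The solution is Eq. (6).

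For $u=1-|z|^2$, Eq. (S1) gives

$$\dot u=-(\gamma_\downarrow-\gamma_\uparrow|z|^2)\,u+(\gamma_\downarrow+\gamma_\uparrow|z|^2)\,|w|^2 .$$

The source term is nonnegative, and it is positive at small $t>0$ because $\dot w(0)=iK\ne0$. Variation of constants gives $u>0$ for all $t>0$. Hence $|z|<1$ and ${\rm Re}\,\sigma=u/(2|w|^2)>0$.

*The signal.* Let $G(\beta)={\rm Tr}[\rho D(-\beta)z^nD(\beta)]$. We use $[a,z^n]=-wz^na$ and $\partial_{\beta^*}[D(-\beta)OD(\beta)]=D(-\beta)[a,O]D(\beta)$ to obtain

$$S=c\,{\rm Tr}[\rho D(-\beta)z^naD(\beta)]=-\frac cw\,\partial_{\beta^*}G .\tag{S2}$$

The generating function of the Laguerre polynomials gives ${\rm Tr}[z^nD(\xi)]=e^{-\sigma|\xi|^2}/w$. Expanding $z^n$ in displacement operators [19] then yields

$$G=\frac1{\pi w}\int d^2\xi\,\chi(\xi)\,e^{-\sigma|\xi|^2+\xi\beta^*-\xi^*\beta}.\tag{S3}$$

Differentiation proves Eq. (7). At $z=-1$ one has $G=\frac\pi2W(-\beta)$, so Eq. (S2) gives Eq. (8). For a two-level state, normal ordering gives

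$$G=e^{-wB^2}\big[1-w\beta\rho_{01}-w\beta^*\rho_{10}+(w^2B^2-w)\rho_{11}\big],$$

from which Eq. (9) follows.

*Uniqueness.* Suppose two states give the same data. Let $\delta\chi$ be the difference of their characteristic functions, which is bounded and continuous. For each $\phi$, the integral in Eq. (7), with $\chi$ replaced by $\delta\chi$, is analytic in ${\rm Re}\,\sigma>0$. It vanishes on the arc traced by $\sigma(t)$.

This arc is not a single point. Indeed, the equation for $z$ is autonomous and does not start at a fixed point, so it never reaches one. By the identity theorem, the integral vanishes on the whole half-plane.

The integral is a Laplace transform in $|\xi|^2$. Uniqueness of that transform gives, for all $r>0$ and all $\phi$,

$$\int_0^{2\pi}d\theta\,e^{i\theta}\,\delta\chi(re^{i\theta})\,e^{2iBr\sin(\theta-\phi)}=0 .$$

Expand the last exponential in Bessel functions and take Fourier coefficients in $\phi$. For every integer $l$,

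$$J_l(2Br)\int_0^{2\pi}d\theta\,e^{i(l+1)\theta}\,\delta\chi(re^{i\theta})=0 .$$

The zeros of $J_l$ are isolated. By continuity, every angular Fourier coefficient of $\delta\chi$ vanishes for all $r$. Thus $\delta\chi=0$, and the states coincide. ∎

## S2. Bias and Variance of the Wigner Estimator

We take $K>0$. Changing the sign of $K$ conjugates $z$ and $c$, and leaves all bounds unchanged.

*Short-time bounds.* In polar form, Eq. (S1) reads

$$\dot\vartheta=K-(\gamma_\downarrow e^{\epsilon}-\gamma_\uparrow e^{-\epsilon})\sin\vartheta,\qquad \dot\epsilon=\Gamma_1-(\gamma_\downarrow e^{\epsilon}+\gamma_\uparrow e^{-\epsilon})\cos\vartheta .\tag{S4}$$

For $t\le2R/(KB)$, Eq. (11) implies $Kt\le1$ and $(\Gamma_1+\Gamma_\varphi)t\le1/(3R^2)$. Since $\epsilon\ge0$ and $\gamma_\downarrow>\gamma_\uparrow$, the first equation gives $0\le\vartheta\le Kt$ and $\dot\vartheta\le K$. The second gives $\dot\epsilon\le\Gamma_1(1-\cos\vartheta)$. Therefore

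$$\epsilon\le\Gamma_1K^2t^3/6\le1/18,\qquad \ell\equiv\epsilon B^2\le2/9 .$$

It follows that $\dot\vartheta\ge K(1-e^{1/18}/3)>0.64K$. Since $\dot r=B\dot\vartheta\cos(\vartheta/2)$, we obtain

$$KB/2\le\dot r\le KB,\qquad \vartheta\le1.05\,r/B .\tag{S5}$$

This proves the bound on $t_R$. Also, ${\rm Re}\,w\le1$ gives $|c|\ge e^{-(\Gamma_1+\Gamma_\varphi)t}\ge e^{-1/3}$. Hence $|N|\ge Be^{-5/9}$.

*Error in the characteristic function.* The composition law for displacements gives

$$D(-\beta)e^{-i\vartheta n}D(\beta)=e^{-iB^2\sin\vartheta}\,U,\qquad U=e^{-i\vartheta n/2}D(\xi)e^{-i\vartheta n/2}.$$

With $n_\beta=(a^\dagger+\beta^*)(a+\beta)\ge0$, Eq. (S2) becomes

$$S/N=e^{\ell}\,\big\langle U\,e^{-\epsilon n_\beta}(1+a/\beta)\big\rangle .$$

Write $\|O\|_\rho=\langle O^\dagger O\rangle^{1/2}$. Then $\|a\|_\rho,\|a^\dagger\|_\rho\le\nu$ and $\|n\|_\rho\le\nu^2$. We make three replacements, bounding each by the Cauchy–Schwarz inequality.

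1. Dropping $a/\beta$ costs at most $e^\ell\nu/B$.
2. Replacing $e^{-\epsilon n_\beta}$ by $e^{-\ell}$ costs at most $e^\ell\epsilon\|n_\beta-B^2\|_\rho\le e^\ell\epsilon(2B\nu+\nu^2)\le3\ell e^\ell\nu/B$. Here we used $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$.
3. Removing the two rotations from $U$ costs at most $\vartheta\|n\|_\rho\le1.05\,r\nu^2/B$.

The remaining expectation is $\chi(\xi)$. Since $e^\ell(1+3\ell)<2.1$ and $\nu\ge1$, Eq. (12) follows.

*Bias.* Averaging Eq. (13) over $\phi$ gives the integral that defines $W^{(R)}$, with $S/N$ in place of $\chi$. The bias is therefore at most

$$\frac2\pi\int_0^R\frac{(2.1+1.1r)\nu^2}{B}\,r\,dr\le\frac{\nu^2R^3}B .$$

*Second moment.* Write $\hat W={\rm Re}\int h\,dJ$. The bound on $|N|$ gives $|h|\le1.11\,r\dot r/B$. With Eq. (S5), this implies

$$\int|h|\,dt\le0.56R^2/B,\qquad \int|h|^2dt\le0.42KR^3/B .$$

During the ring-down, $\mathbb E|\langle a\rangle_c|^2\le\langle n(t)\rangle\le(B+\nu)^2+\gamma_\uparrow t\le(2.02B)^2$. Minkowski's inequality and Eq. (3) then give

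$$(\mathbb E\hat W^2)^{1/2}\le1.14R^2+\big[0.42KR^3/(\Gamma_mB)\big]^{1/2}.$$

Using $(x+y)^2\le2x^2+2y^2$ proves Eq. (14).

*Cutoff and shot count.* On states with at most $m$ phonons, $a$ has norm $\sqrt m$. Normal ordering of $D(\xi)$ gives $|\chi|\le e^{-r^2/2+2r\sqrt m}$, which is at most $e^{-r^2/4}$ for $r\ge8\sqrt m$. For the stated $R$,

$$|W-W^{(R)}|\le\tfrac4\pi e^{-R^2/4}<\delta/3 .$$

For the stated $B$, the total bias is at most $2\delta/3$ and the second moment is at most $4R^4$. With $M$ from Eq. (15), the mean squared error is at most $(\frac49+\frac12)\delta^2<\delta^2$. ∎

## S3. Gaussian Reduction and Finite Pulses

*Displaced frame.* Displace the mode by the solution $b(t)$ of Eq. (16). All linear terms cancel, the dissipators keep their form, and the record shifts by the known amount $b\,dt$. The remaining Hamiltonian is $H_2+H_{\rm nl}$, where

$$H_2/\hbar=2K|b|^2n+\tfrac K2(b^2a^{\dagger2}+b^{*2}a^2),\qquad H_{\rm nl}/\hbar=K(b\,a^{\dagger2}a+b^*a^\dagger a^2)+\tfrac K2a^{\dagger2}a^2 .$$

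We call the dynamics with $H_{\rm nl}$ omitted the Gaussian model. We assume $|b|\le B$ and write $\Lambda=|K|B^2$.

*Moments in the Gaussian model.* Let $p_k=(k+1)^4$. The contribution of $H_2$ to $d\langle(n+1)^4\rangle/dt$ is at most

$$\Lambda\sum_k(p_{k+2}-p_k)\sqrt{(k+1)(k+2)}\,\sqrt{\rho_{kk}\,\rho_{k+2,k+2}} .$$

The coefficient $(p_{k+2}-p_k)\sqrt{(k+1)(k+2)}$ is at most $13\sqrt{p_kp_{k+2}}$. By Cauchy–Schwarz, the contribution is at most $13\Lambda\langle(n+1)^4\rangle$. Heating contributes at most $15\gamma_\uparrow\langle(n+1)^4\rangle$, and the contribution of decay is nonpositive. Up to time $T$, the size parameter is therefore bounded by $\nu_T=\nu e^{2(\Lambda+\Gamma_1)T}$.

*Comparison with the full dynamics.* Purify $\rho$, and represent the bath and detector by a unitary dilation. Let $\Psi$ and $\Psi_G$ be the total states with and without $H_{\rm nl}$. Duhamel's formula gives

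$$\|\Psi(T)-\Psi_G(T)\|\le\frac1\hbar\int_0^T\|H_{\rm nl}\Psi_G\|\,dt\le\Delta(T)\equiv2|K|T\,(B\nu_T^3+\nu_T^4).\tag{S6}$$

This also bounds the trace distance between the two joint states of the record and the mode.

*Chirped kick.* In the frame rotating with $\phi(t)$,

$$H_2/\hbar=(2K|b|^2+\dot\phi)\,n+\tfrac12K|b|^2(a^2+a^{\dagger2}).\tag{S7}$$

For the pulse (17), this equals $K|b|^2X^2$ up to a constant. In the Gaussian model, $X$ is therefore changed only by the bath. It shrinks by $e^{-\gamma t_p/2}$ and acquires Gaussian noise of variance $\Gamma_1(1-e^{-\gamma t_p})/2\gamma$. The operator $D(\xi(t))$ is a function of this quadrature alone. Its expectation is thus exactly the first term of Eq. (18).

The assumptions give $\nu_{t_p}\le e^2\nu\le B$, so Eq. (12) applies to the output of the Gaussian model. They also give $\Delta(t_p)\le4\nu_{t_p}^3/B$.

It remains to compare the two signals. In the undisplaced frame, $|z|\le1$ implies

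$$|\langle z^na\rangle_\Psi-\langle z^na\rangle_{\Psi_G}|\le\Delta(t_p)\,\big(\|a\Psi\|+\|a^\dagger\Psi_G\|\big).$$

Here $\|a^\dagger\Psi_G\|\le B+\nu_{t_p}\le2B$. The inequality $d\langle n\rangle/dt\le2|f|\langle n\rangle^{1/2}+\gamma_\uparrow$ gives

$$\|a\Psi\|\le(\nu^2+\gamma_\uparrow t_p)^{1/2}+\int_0^{t_p}|f|\,dt\le2B ,$$

because $\int|f|\,dt\le B(1+\gamma t_p/2)\le3B/2$. Restoring $H_{\rm nl}$ therefore changes $S/N$ by at most $4e^\ell\Delta(t_p)=O(\nu^3/B)$. This proves Eq. (18). ∎

## S4. Optimal Homodyne Efficiency

*Classical representation.* Work in the Gaussian model, in the displaced frame. Write the record as $d\mathbf y=\sqrt{2\Gamma_m}\,({\rm Re}\,dJ,{\rm Im}\,dJ)$. The unnormalized conditional state obeys [16]

$$d\tilde\rho=\mathcal L_G\tilde\rho\,dt+\tfrac12\sqrt{\Gamma_m}\,\big(\{X,\tilde\rho\}\,dy_1+\{P,\tilde\rho\}\,dy_2\big),$$

where $\mathcal L_G$ is the generator of the Gaussian model. Under the Wigner transform, $\frac12\{X,\cdot\}$ becomes multiplication by $X$, and $\mathcal L_G$ becomes a Fokker–Planck operator. The result is the unnormalized filtering equation of the classical system

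$$d\mathbf x=\mathsf A(t)\mathbf x\,dt+\sqrt{\Gamma_1/2}\;d\mathbf v,\qquad d\mathbf y=\sqrt{\Gamma_m}\,\mathbf x\,dt+d\mathbf v' .\tag{S8}$$

Here $\mathbf x=(X,P)$, and $\mathbf v,\mathbf v'$ are independent Wiener processes. The symmetric part of $\mathsf A$ has eigenvalues $-\gamma/2\pm|K||b|^2$. Every admissible waveform thus satisfies ${\rm tr}\,\mathsf A=-\gamma$ and $\mathsf A+\mathsf A^T\le g\mathbb 1$.

By linearity, the record and the final Wigner function are obtained by running Eq. (S8) from $\mathbf x(0)$ and integrating against $W$. This integral converges absolutely. Indeed, finite $\nu$ makes $(1+|\alpha|^2)W$ square integrable, so $W$ is integrable.

*Information available up to time $T$.* Give the observer the exact value of $\mathbf x(T)$, as well as the record on $[0,T]$. These data are Gaussian, with a mean that is linear in $\mathbf x(0)$. The backward Kalman filter [20] provides a sufficient statistic $\hat{\mathbf x}$. It is Gaussian with mean $\mathbf x(0)$ and covariance $V(\tau=T)$, where $\tau=T-t$ and

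$$\frac{dV}{d\tau}=-\mathsf AV-V\mathsf A^T+\frac{\Gamma_1}2\mathbb 1-\Gamma_mV^2,\qquad V(\tau=0)=0 .$$

The smallest eigenvalue $\mu$ of $V$ therefore obeys, almost everywhere,

$$d\mu/d\tau\ge\Gamma_1/2-g\mu-\Gamma_m\mu^2 .\tag{S9}$$

The positive root of the right-hand side is $s_*$. For $s<s_*$, the right-hand side has a positive minimum on $[0,s]$. We can thus choose $T$, independently of the waveform, so that $V\ge s\mathbb 1$.

Integrated against $W$, the distribution of $\hat{\mathbf x}$ is then $W_s$ convolved with a Gaussian of covariance $V-s\mathbb 1$. By sufficiency, the record and $\mathbf x(T)$ can be generated from $\hat{\mathbf x}$ without knowledge of $\rho$.

*The remaining quantum state.* Condition on $\mathbf x(T)$ and on the later record. Then $\mathbf x(t)$ is Gaussian, with a covariance that obeys

$$\dot\Sigma=\mathsf A\Sigma+\Sigma\mathsf A^T+\tfrac{\Gamma_1}2\mathbb 1-\Gamma_m\Sigma^2,\qquad\Sigma(T)=0 .$$

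For $q=\sqrt{\det\Sigma}$, this gives

$$\dot q=-\gamma q+\frac{{\rm tr}\,\Sigma}{2q}\Big(\frac{\Gamma_1}2-\Gamma_mq^2\Big).$$

When $q\le1/2$, the bracket is positive. Since ${\rm tr}\,\Sigma\ge2q$, we then have

$$\dot q\ge-\gamma/2+\Gamma_1/2-\Gamma_m/4=\gamma\bar n .$$

Hence $q\ge1/2$ at the time $T'=T+1/(2\gamma\bar n)$. The conditional distribution then satisfies the uncertainty relation, so it is the Wigner function of a physical Gaussian state.

*Proof of part (a).* In the Gaussian model, the record on $[0,T']$ and the quantum state at $T'$ can therefore be produced from $W_s$ by classical processing and state preparation. By Eq. (S6), the true joint state differs from this one by at most $\Delta(T')$. Since $|K|B=\sqrt{|K|\Lambda}$, this error is $O(\sqrt{|K|})$, uniformly over waveforms. After $T'$, apply the true nonlinear dynamics and measurement to both states. Their distance cannot increase, which proves (a) for any duration.

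*Proof of part (b).* Ramp $|b|$ to $B$ and hold it there, keeping $\dot\phi=-2K|b|^2$ throughout. Equation (16) specifies the required force. Equation (S7) is now a pure squeezing Hamiltonian, so Eq. (S8) separates along two fixed axes in the rotating frame. The initial phase selects the amplified quadrature.

The Fisher information $I$ about that quadrature, from the record alone, obeys the scalar backward equation

$$dI/d\tau=(2|K||b|^2-\gamma)I-\tfrac{\Gamma_1}2I^2+\Gamma_m,\qquad I(0)=0 .$$

During a long hold, $I$ tends to $1/s_*$. The ramp changes it by $O(t_p)$. Thus a finite hold and a finite ramp, both independent of $K$, achieve $1/I\le s$. The maximum-likelihood estimate is linear in the record and adds Gaussian noise of variance $1/I$. Equation (S6) transfers this statement to the nonlinear oscillator, with error $O(\sqrt{|K|})$.

*Optimality and threshold.* Suppose a quadrature measurement with noise $s'<s_*$ were attainable in the limit. Choose $s\in(s',s_*)$ and two coherent states separated along that quadrature. Their outcome distributions would be Gaussians of variance $1/2+s'$. These are farther apart in total variation than the corresponding functions $W_s$, which have variance $1/2+s$. This contradicts (a), so the supremum is $\eta_*$.

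Finally, $s_*<1/2$ exactly when the right-hand side of Eq. (S9) is negative at $\mu=1/2$. Its value there is $\gamma(\bar n+1)-\Lambda$, which proves Eq. (20). ∎

## S5. Sampling Cost for a Harmonic Mode

For $K=0$, the Gaussian model is exact for every force, and $g=-\gamma$. Since $\gamma^2+2\Gamma_1\Gamma_m>(\gamma+\Gamma_m)^2$, we have $s_*>\gamma/\Gamma_m+1/2$. We may therefore apply part (a) with $s=\gamma/\Gamma_m+1/2$.

Up to a rescaling of phase space, this $W_s$ is the Husimi function of the state after pure loss with transmissivity

$$\kappa=\frac1{s+1/2}=\frac1{1+\gamma/\Gamma_m}.$$

Every record can thus be simulated by measuring the attenuated state.

Consider the states

$$\rho_\pm=2^{-m}\sum_{k=0}^m\binom mk\big[1\pm(-1)^k\big]\,|k\rangle\langle k| ,$$

which have $W(0)=\pm2/\pi$. Their phonon-number generating functions, in a variable $y$, differ by $2^{1-m}(1-y)^m$. Loss replaces $1-y$ by $\kappa(1-y)$, so it multiplies $\rho_+-\rho_-$ by $\kappa^m$. The attenuated states therefore have trace distance $\kappa^m$.

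For any waveform, the two single-shot records differ by at most $\kappa^m$ in total variation. Replacing one shot at a time bounds the distance for $M$ adaptively chosen shots by $M\kappa^m$. A success probability of $2/3$ requires a distance of at least $1/3$, which proves Eq. (21). ∎
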